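\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lam}{\lambda}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\lp}{{}^{\perp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
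\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Supercharacters and subquotients of small class]{Supercharacters and subquotients of small class in the upper triangular groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a supercharacter of $U_n(q)$ whose basic set has $k$ elements. Le reduced its decomposition to a pattern group $U_k(q)\cap{}^wU_k(q)$. This group has class $\ell-1$, where $\ell$ is the length of a longest increasing subsequence of $w$. We show that the decomposition reduces further to algebra groups of class at most $\max\{1,\min\{\lfloor (k-1)/4\rfloor,\lfloor(\ell-1)/2\rfloor\}\}$, and that this bound is sharp. In characteristic $p$ and for every $n$, Kirillov's orbit formula therefore gives all irreducible constituents if $k\le 4p$ or $\ell\le 2p$. It can fail when $k=4p+1$ and $\ell=2p+1$.
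\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$. The unipotent upper triangular matrices form a Sylow $p$-subgroup $U_n(q)$ of $\GL_n(q)$. Andr\'e \cite{An} distributes the nontrivial irreducible characters of this group among supercharacters $\xi_{D,\phi}$, indexed by labelled basic sets. Le \cite[Theorem 2.8]{Le} shows that decomposing $\xi_{D,\phi}$ is a problem about a pattern group $R_D\cong U_k(q)\cap{}^{w_D}U_k(q)$, where $k=|D|$. Marberg \cite{Ma2} gives a version in terms of the crossings of $D$. Andr\'e and Nicol\'as \cite{AN} have such a reduction for all algebra groups, and Marberg \cite{Ma1} iterates it until it stops. The algebra group which is left at the end governs the values of the constituents and the validity of Kirillov's orbit formula. The class of $R_D$ itself is $\ell-1$, where $\ell$ is the length of a longest increasing subsequence of $w_D$, so it can be as large as $k-1$.

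Sangroniz \cite{Sa} proves the orbit formula for algebra groups $1+J$ with $J^p=0$, which applies to $R_D$ when $\ell\le p$, and for $U_n(q)$ with $n<2p$. In the other direction, $U_{13}(2)$ has non-real characters, see \cite{IK,Ev}, and Le constructs them from a basic set with nine elements. Marberg \cite{Ma3} extends this construction to all primes and conjectures that the orbit formula holds for $U_n(q)$ exactly when $n\le 6p$. A basic set of size $k$ may involve $2k$ indices, so that range would cover all basic sets of size $k$ only for $k\le 3p$.

We determine how far the reduction goes in terms of $w_D$ alone (Theorem \ref{main}). The groups left at the end are abelian or have class at most $\min\{(k-1)/4,(\ell-1)/2\}$, and one family of basic sets attains both bounds. This decomposes $\xi_{D,\phi}$ completely, for every $n$, when $k\le 4p$ or $\ell\le 2p$. The same method gives sharp bounds for intersections of three or more Sylow $p$-subgroups of $\GL_k(q)$, and it proves the orbit formula for all pattern groups of class less than $2p$.

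Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs of the upper bounds. The examples which show sharpness are in Section \ref{sec:app}.

\section{Supercharacters and terminal subgroups}
\label{sec:results}

For a subgroup $H\le G$ and a character $\theta$ of $H$, we write $\theta^G$ for the induced character. The set of irreducible constituents of a character $\xi$ is $\Irr(\xi)$, and $\Irr(G,\theta):=\Irr(\theta^G)$. We fix a nontrivial homomorphism $\varphi:(\F_q,+)\to\C^\times$, and $\zeta_r$ is a primitive $r$-th root of unity.

Let $J$ be a finite-dimensional nilpotent associative $\F_q$-algebra and $G=1+J$ its \emph{algebra group}. The \emph{class} of $J$ is the least $c\ge0$ with $J^{c+1}=0$. It is an upper bound for the nilpotency class of $G$. For $\lam$ in the dual space $J^*$ put $\theta_\lam(1+x):=\varphi(\lam(x))$. These functions on $G$ are orthonormal. The orbits of $G$ acting on $J^*$ by conjugation are the \emph{coadjoint orbits}. To such an orbit $\Omega$, Kirillov's formula attaches the class function $\psi_\Omega$ given by
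\[
\psi_\Omega(\Exp\,x):=|\Omega|^{-1/2}\sum_{\mu\in\Omega}\varphi(\mu(x)),\qquad \Exp\,x:=\sum_{i=0}^{p-1}\frac{x^i}{i!}.
\]
The \emph{pattern algebra} of a finite poset is the span of the matrix units $e_{uv}$ with $u<v$. Its algebra group is a \emph{pattern group}.

Write $U=U_n(q)=1+\fu$. We use matrix positions in place of roots, so the root $\alpha_{i,j-1}$ of \cite{Le} is the position $(i,j)$. A \emph{basic set} $D$ is a nonempty set of positions above the diagonal, no two in the same row or column. Put
\begin{align*}
\fv_D&:=\{x\in\fu:\ x_{ia}=0\text{ whenever }(i,b)\in D\text{ and }i<a<b\},\\
\fr_D&:=\mathrm{span}\{e_{ia}:\ (i,b),(a,c)\in D,\ i<a,\ b<c\},
\end{align*}
and $V_D:=1+\fv_D$, $R_D:=1+\fr_D$. A labelling $\phi:D\to\F_q^\times$ defines the functional $f(x):=\sum_{(i,j)\in D}\phi(i,j)x_{ij}$. The function $\theta_f$ restricts to a linear character $\lam_D$ of $V_D$, and $\xi_{D,\phi}:=\lam_D^U$ is a \emph{supercharacter}.

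List the $k$ elements of $D$ by increasing rows. The relative order of their columns is a permutation $w_D$, and we let $\ell(D)$ be the length of its longest increasing subsequence. The algebra $\fr_D$ is the pattern algebra of the intersection of two total orders on $D$, by rows and by columns. Thus $R_D\cong U_k(q)\cap{}^{w_D}U_k(q)$, and $\fr_D$ has class $\ell(D)-1$.

\begin{theorem}[Le]\label{le}
Induction is a bijection from $\Irr(V_DR_D,\lam_D)$ to $\Irr(\xi_{D,\phi})$, and $(\xi_{D,\phi},\xi_{D,\phi})=|V_DR_D:V_D|$.
\end{theorem}

\begin{proof} See \cite[Theorem 2.8 and Corollary 2.10]{Le}. \end{proof}

Let $\cO$ be the set of all functionals $x\mapsto f(gxh)$ with $g,h\in U$. By \cite{DI}, $\xi_{D,\phi}$ is a positive multiple of $\sum_{\mu\in\cO}\theta_\mu$. The multiple is the norm divided by the degree, so
\begin{equation}\label{eq:super}
\xi_{D,\phi}=\frac1{|U:V_DR_D|}\sum_{\mu\in\cO}\theta_\mu .
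\end{equation}

We next recall Marberg's iteration, for an arbitrary $J$ and $\lam\in J^*$.

\begin{definition}
For a subspace $X\subset J$ let $\lp X:=\{x\in J:\lam(xX)=0\}$. Put $\fl_0:=0$, $\fs_i:=\lp\fl_i$ and $\fl_{i+1}:=\lp\fs_i$ for $i\ge0$, and
\[
\fl_\lam:=\bigcup_i\fl_i,\qquad \fs_\lam:=\bigcap_i\fs_i,\qquad \fk_\lam:=\fl_\lam\cap\ker\lam .
\]
\end{definition}

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] $\fl_0\subset\fl_1\subset\dots\subset\fs_1\subset\fs_0=J$. Each $\fs_i$ is a subalgebra, and $\fl_i$ is an ideal of $\fs_i$.
\item[(ii)] $\fl_\lam=\lp\fs_\lam$ and $\fs_\lam=\lp\fl_\lam$. The space $\fk_\lam$ is an ideal of $\fs_\lam$ containing $\fl_\lam\fs_\lam+\fs_\lam\fl_\lam$.
\item[(iii)] The algebra $A_\lam:=\fs_\lam/\fk_\lam$ satisfies $A_\lam^r=0$ if and only if $\lam(\fs_\lam^r)=0$.
\end{itemize}
\end{lemma}

By (i), our spaces $\fl_i$ and $\fs_i$ agree with those of \cite[Section 2.5]{Ma3}. We call $L_\lam:=1+\fl_\lam$ and $S_\lam:=1+\fs_\lam$ the \emph{terminal subgroups} of $\lam$. By (ii), $\theta_\lam$ restricts to a linear character $\tau_\lam$ of $L_\lam$. Moreover every member of $\Irr(S_\lam,\tau_\lam)$ is inflated from the quotient $1+A_\lam$ of $S_\lam$, in which the image of $L_\lam$ is central. Put $\xi_\lam:=\tau_\lam^G$, and let $\Xi_\lam$ be the union of the coadjoint orbits of the functionals $x\mapsto\lam(xs)$ with $s\in S_\lam$.

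\begin{theorem}[Marberg]\label{marberg}
Let $G=1+J$ be an algebra group.
\begin{itemize}
\item[(i)] The sets $\Xi_\lam$ partition $J^*$, and $\xi_\lam=|G:S_\lam|^{-1}\sum_{\mu\in\Xi_\lam}\theta_\mu$. If $\Xi_\lam\ne\Xi_\mu$, then $\xi_\lam$ and $\xi_\mu$ have no common constituent.
\item[(ii)] Induction is a bijection from $\Irr(S_\lam,\tau_\lam)$ to $\Irr(\xi_\lam)$.
\item[(iii)] If $A_\lam^p=0$ and $\Omega$ is the coadjoint orbit of $\lam$, then $\psi_\Omega\in\Irr(G)$.
\end{itemize}
\end{theorem}

\begin{proof} See \cite{Ma1}, or the summary in \cite[Theorem 2.1]{Ma3}. \end{proof}

We can now state the main theorem. For a basic set $D$ put
\[
c(D):=\max\left\{1,\ \min\left\{\left\lfloor\frac{|D|-1}4\right\rfloor,\left\lfloor\frac{\ell(D)-1}2\right\rfloor\right\}\right\}.
\]
Let $\cE$ be the set of all $\lam\in\fu^*$ which agree with $f$ on $\fv_D$. Choose a subset $\cE_0$ containing one $\lam$ for each of the distinct characters $\xi_\lam$, $\lam\in\cE$.

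\begin{theorem}\label{main}
Let $\xi_{D,\phi}$ be a supercharacter of $U_n(q)$, with $n$ and $q$ arbitrary.
\begin{itemize}
\item[(i)] For $\lam\in\cE$ we have $V_D\le L_\lam\le S_\lam\le V_DR_D$, and
\[\xi_{D,\phi}=\sum_{\lam\in\cE_0}|V_DR_D:S_\lam|\;\xi_\lam .\]
\item[(ii)] Induction is a bijection from the disjoint union of the sets $\Irr(S_\lam,\tau_\lam)$, $\lam\in\cE_0$, to $\Irr(\xi_{D,\phi})$.
\item[(iii)] For every $\lam\in\cE$, the algebra $A_\lam$ has class at most $c(D)$.
\item[(iv)] For every $q$ and $r\ge2$ there is a supercharacter with $|D|=4r+1$ and $\ell(D)=2r+1$ for which some $A_\lam$, $\lam\in\cE$, has class exactly $c(D)=r$. If $r$ is a power of $p$, one of its irreducible constituents takes a value outside $\Q(\zeta_r)$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) come from Theorems \ref{le} and \ref{marberg}. The new content is in (iii) and (iv). If $r$ is a power of $p$ and $A^r=0$, then $1+A$ has exponent dividing $r$. So for such $r$, part (iv) shows that no other choice of subgroups could lead to algebras of smaller class.

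We derive (iii) from a result on intersections of Sylow subgroups. Let $F^1,\dots,F^d$ be complete flags in $\F_q^k$, not necessarily distinct. Let $B_j$ be the algebra of matrices preserving $F^j$, and $J_j$ its radical. Then $1+J_j$ is a Sylow $p$-subgroup of $\GL_k(q)$. Put
\[
m(2):=4,\qquad m(3):=3,\qquad m(d):=2\quad\text{for }d\ge4 .
\]

\begin{theorem}\label{flags}
Let $r\ge2$. In each of the following cases, $A_\lam^r=0$ for all $\lam\in J^*$.
\begin{itemize}
\item[(i)] $J=J_1\cap\dots\cap J_d$, where $d\ge2$ and $k\le m(d)\,r$.
\item[(ii)] $J$ is a pattern algebra with $J^{2r}=0$.
\end{itemize}
\end{theorem}

All these bounds are sharp, by Examples \ref{crown} and \ref{tubes}. For supercharacters we obtain the following decompositions.

\begin{corollary}\label{decomp}
Let $\xi_{D,\phi}$ be a supercharacter of $U_n(q)$.
\begin{itemize}
\item[(i)] If $|D|\le8$ or $\ell(D)\le4$, then all the $\xi_\lam$ in Theorem \ref{main} (i) are irreducible.
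\item[(ii)] If $|D|\le4p$ or $\ell(D)\le2p$, then
\[
\xi_{D,\phi}=\sum_{\Omega\subset\cO}\frac{|\Omega|^{1/2}}{|U:V_DR_D|}\;\psi_\Omega ,
\]
summed over coadjoint orbits, is the decomposition into distinct irreducible characters.
\item[(iii)] Let $r>1$ be a power of $p$. If $|D|\le4r$ or $\ell(D)\le2r$, then every irreducible constituent of $\xi_{D,\phi}$ is afforded by a representation over $\Q(\zeta_r)$.
\end{itemize}
\end{corollary}

\section{Proofs}
\label{sec:proofs}

We first describe the terminal subalgebras by means of a linear relation. For $x,x'\in J$ write
\[
x\to x'\quad\text{if}\quad \lam(xy)=\lam(yx')\ \text{ for all }y\in J.
\]
If $x\to x'$ and $z\to z'$, then $\lam(xzy)=\lam(zyx')=\lam(yx'z')$, so $xz\to x'z'$. Hence paths $x_0\to x_1\to\dots\to x_i$ of the same length can be added and multiplied termwise. (Dergachev \cite{De} uses a similar multiplicativity for the pencil $\lam(xy)-t\lam(yx)$.) We shall use repeatedly that a functional belongs to a given space of functionals if and only if it vanishes on their common kernel.

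\begin{proof}[Proof of Lemma \ref{basic}]
Let $X\subset J$ be a subspace. The functionals $y\mapsto\lam(yx')$ with $x'\in X$ have common kernel $\lp X$. So $x\to x'$ for some $x'\in X$ if and only if $x\in\lp(\lp X)$. By induction, $\fs_i$ consists of the starting points of paths of length $i$, and $\fl_i$ consists of the starting points of such paths which end at $0$. Part (i) follows, because $0\to0$ and paths can be multiplied.

Both chains stabilize, which gives the two equalities in (ii). Thus $\fl_\lam\fs_\lam+\fs_\lam\fl_\lam$ lies in $\ker\lam$, and it lies in $\fl_\lam$ by (i). This proves (ii). If $\lam(\fs_\lam^r)=0$, then also $\lam(\fs_\lam^r\fs_\lam)=0$, so $\fs_\lam^r\subset\fl_\lam\cap\ker\lam$. The converse in (iii) is clear.
\end{proof}

Until the end of the proof of Theorem \ref{flags}, let $J=\bigcap_jJ_j$ and $B:=\bigcap_jB_j$, for any number of flags. This includes all pattern algebras, since a partial order is the intersection of its linear extensions. In that case $B$ contains the diagonal matrices. In general $J$ is an ideal of $B$. For $x,x'\in J$ write
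\[
x\Rightarrow x'\quad\text{if}\quad\lam(xb)=\lam(bx')\ \text{ for all }b\in B.
\]
This relation is again linear and multiplicative. Let $\ft_i$ be the space of starting points of $\Rightarrow$-paths of length $i$, and let $\ft:=\bigcap_i\ft_i$. Clearly $\ft\subset\fs_\lam$. The next lemma shows that nothing is lost by passing to this stronger relation.

\begin{lemma}\label{strong}
We have $\fs_\lam=\fl_\lam+\ft$. Hence, for $r\ge2$, if $\lam(x_1\cdots x_r)=0$ for all $x_1,\dots,x_r\in\ft$, then $A_\lam^r=0$.
\end{lemma}

\begin{proof}
Extend $\to$ to $B$ by writing $b\to b'$ if $\lam(by)=\lam(yb')$ for all $y\in J$. As $J$ is an ideal of $B$, paths in $B$ can still be added and multiplied. Let $\fm_i$ be the space of starting points of $\to$-paths of length $i$ in $B$ which end at $0$. We claim that
\begin{equation}\label{eq:tm}
\ft_i=\{x\in J:\lam(x\,\fm_i)=0\},\qquad \fm_{i+1}=\{b\in B:\lam(b\,\ft_i)=0\}.
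\end{equation}
The first equality holds for $i=0$. It says that $\ft_i$ is the common kernel of the functionals $y\mapsto\lam(yb')$ on $J$, with $b'\in\fm_i$. So it implies the second. The second says that $\fm_{i+1}$ is the common kernel of the functionals $b\mapsto\lam(bx')$ on $B$, with $x'\in\ft_i$. So it implies the first for $i+1$. This proves \eqref{eq:tm}.

Choose $i$ with $\ft=\ft_i$, and let $x\in J$ satisfy $\lam(x\ft)=0$. By \eqref{eq:tm} there is a path $x=b_0\to\dots\to b_{i+1}=0$ in $B$. Let $Q\ge k$ be a power of $q$. A triangular matrix over $\F_q$ has the same diagonal as its $Q$-th power. So $b-b^Q$ lies in every $J_j$ for all $b\in B$. Also $x^Q=0$. Hence the elements $b_h-b_h^Q$ form a path in $J$ from $x$ to $0$, and $x\in\fl_\lam$.

By Lemma \ref{basic} (ii), $(x,y)\mapsto\lam(xy)$ defines a bilinear form on $\fs_\lam/\fl_\lam$. We have shown that no nonzero vector is left orthogonal to the image of $\ft$. By counting dimensions, this image is the whole space.

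Finally, a product of $r\ge2$ elements of $\fs_\lam$ with one factor in $\fl_\lam$ lies in $\fk_\lam$. The last assertion now follows from Lemma \ref{basic} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{flags} (ii)]
Let $e\in B$ be the sum of the $e_{vv}$ over all points $v$ which are the top of a chain with $r+1$ elements. Since $J^{2r}=0$, no such point is also the bottom of a chain with $r+1$ elements. So $ye=y$ and $ey=0$ for all $y\in J^r$.

Let $y=x_1\cdots x_r$ with all $x_a\in\ft$. By multiplicativity $y\Rightarrow y'$ for some $y'\in J^r$. Then $\lam(y)=\lam(ye)=\lam(ey')=0$, and Lemma \ref{strong} applies.
\end{proof}

For part (i) we need a substitute for the idempotent $e$. Let $d\ge2$ and $m=m(d)$. Let $W$ be a vector space of dimension $k$ over a field $E$, with $d$ filtrations
\[
0=W_0^j\subset W_1^j\subset\dots\subset W_m^j=W\qquad(1\le j\le d),
\]
where the inclusions need not be strict. Put
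\begin{align*}
\fp&:=\{a\in\End(W):\ aW_i^j\subset W_i^j\text{ for all }i,j\},\\
\fn&:=\{y\in\End(W):\ yW_i^j\subset W_{i-1}^j\text{ for all }i\ge1\text{ and all }j\}.
\end{align*}

\begin{proposition}\label{conic}
For all $y\in\fn$ and $t\in E^\times$ there is an invertible $g\in\fp$ with $gyg^{-1}=ty$.
\end{proposition}

The proof shows that certain modules can be graded. Results of this kind are due to Ringel and Schmidmeier \cite{RS} for one invariant subspace of a nilpotent operator, and to Ringel and Zhang \cite{RZ} for $m=2$. Compare also Keller's theorem on orbit categories \cite{Ke}. Step 4 below is the covering argument of Dowbor and Skowro\'nski \cite{DS}.

\begin{proof}
The assertion is that two finite-dimensional representations of a quiver, formed by the inclusions of the $W_i^j$ and the loop $y$ or $ty$, are isomorphic. By the Noether--Deuring theorem we may assume that $E$ is algebraically closed.

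\smallskip
\emph{Step 1: translation.} Let $H$ be the path algebra of the quiver with vertices $0,1,\dots,d$ and one arrow from each $j\ge1$ to $0$. Let $\cI$ be the category of finite-dimensional representations in which all $d$ maps are onto. These are the injective $H$-modules, so $\cI$ is equivalent to the category of finitely generated projective $H$-modules. By a \emph{pair} we mean $(M,T)$ with $M\in\cI$, $T\in\End_H(M)$ and $T^m=0$. It is \emph{gradable} if $M=\bigoplus_{i\in\Z}X^i$ as an $H$-module, with $TX^i\subset X^{i+1}$.

Given $y$, define a pair as follows. Put $M_0:=W$, with $T$ acting as $y$. For $j\ge1$ put
\[
M_j:=\bigoplus_{h=1}^mW_h^j\otimes E[T]/(T^h),
\]
and map $M_j$ onto $M_0$ by $w\otimes T^a\mapsto y^aw$. The kernel of $T^i$ on $M_j$ has image
\[
\sum_{h\le i}W_h^j+\sum_{h>i}y^{h-i}W_h^j=W_i^j .
\]
Suppose that this pair is gradable, and let $g$ act on $X^i$ as $t^i$. Then $gT=tTg$, so $g$ preserves each $\ker T^i$. Its restriction to $M_0$ therefore lies in $\fp$ and conjugates $y$ to $ty$. It remains to prove that all pairs are gradable.

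\smallskip
\emph{Step 2: a hereditary category.} An \emph{$m$-complex} is a sequence of objects $X^i\in\cI$, almost all zero, with maps $T:X^i\to X^{i+1}$ such that $T^m=0$. A \emph{disk} is an $m$-complex consisting of $m$ consecutive copies of one object, joined by identity maps. Let $\Delta_a$ be the algebra of upper triangular $a\times a$ matrices over $E$. We use three known results.
\begin{itemize}
\item[(a)] With the degreewise split exact sequences, the $m$-complexes form a Frobenius category whose projective-injective objects are the sums of disks. Its stable category $\cK$ is triangle equivalent to $D^b(H\otimes\Delta_{m-1})$. See \cite[Sections 2 and 4]{IKM}, and also \cite{Lu}.
\item[(b)] Derived equivalence of finite-dimensional $E$-algebras is preserved by tensoring with a fixed finite-dimensional $E$-algebra \cite[Theorem 2.1]{Ri}.
\item[(c)] If $1/a+1/b+1/c=1$, then $D^b(\Delta_{a-1}\otimes\Delta_{b-1}\otimes\Delta_{c-1})$ is triangle equivalent to the bounded derived category of coherent sheaves on the weighted projective line of type $(a,b,c)$. These sheaves form a hereditary abelian category. See \cite[Theorem B and Appendix A]{KLM}.
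\end{itemize}
For $d=2$ the algebra $H$ has Dynkin type $A_3$, so it is derived equivalent to $\Delta_3$. For $d=3$ it has type $D_4$, so it is derived equivalent to the commutative square $\Delta_2\otimes\Delta_2$. We apply (c) with the weights $(2,4,4)$ and $(3,3,3)$ respectively. For $d\ge4$ the algebra $H\otimes\Delta_1=H$ is itself hereditary.

In every case $\cK\simeq D^b(\cH)$ with $\cH$ hereditary. Hence each indecomposable object of $\cK$ lies in some $\cH[h]$, and a nonzero map from an object of $\cH[h]$ to one of $\cH[h']$ forces $h'\in\{h,h+1\}$.

\smallskip
\emph{Step 3: indecomposable $m$-complexes have bounded width.} Write $I\langle i\rangle$ for an object $I\in\cI$ placed in degree $i$. The disks on $I$ in the degrees $[i-m+1,i]$ and $[i-m,i-1]$ are the middle terms of a four-term exact sequence from $I\langle i\rangle$ to $I\langle i-m\rangle$. So $I\langle i-m\rangle\cong I\langle i\rangle[2]$ in $\cK$. As $\cI$ has only finitely many indecomposables, there is a constant $c\ge0$ such that all indecomposable summands in $\cK$ of every $I\langle i\rangle$ lie in categories $\cH[h]$ with $|h+2\lfloor i/m\rfloor|\le c$.

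Let $X$ be an indecomposable $m$-complex whose lowest and highest nonzero terms are $X^a$ and $X^b$. If $X$ is a disk, then $b-a=m-1$. Suppose that it is not. Then it is indecomposable in $\cK$ and lies in some $\cH[h]$.

The inclusion $X^b\langle b\rangle\to X$ is nonzero in $\cK$. Otherwise it would extend to a map $u$ from the disk on $X^b$ in the degrees $[b-m+1,b]$ to $X$. Then $T^{b-i}u^i=1$ in all these degrees, so $u$ would be a degreewise split monomorphism. The disk is injective, so it would be a summand of $X$, a contradiction. Dually, the projection $X\to X^a\langle a\rangle$ is nonzero in $\cK$.

It follows that $|h+2\lfloor i/m\rfloor|\le c+1$ for both $i=a$ and $i=b$. So every indecomposable $m$-complex satisfies $b-a<N:=m(c+2)$.

\smallskip
\emph{Step 4: all pairs are gradable.} We may assume that $(M,T)$ is indecomposable. Let $\widetilde M$ be the $m$-complex with $M$ in each degree from $-N$ to $N$, joined by $T$. Choose an indecomposable summand $X$ of $\widetilde M$ with $X^0\ne0$, and maps $u:X\to\widetilde M$ and $v:\widetilde M\to X$ with $vu=1$. By Step 3, $X^i=0$ for $|i|\ge N$.

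Let $\overline X$ be the gradable pair $\bigoplus_iX^i$. The maps $u^i$ add up to a map $\bar u:\overline X\to M$, and the $v^i$ are the components of a map $\bar v:M\to\overline X$. Both commute with $T$, because $X$ vanishes in the degrees $\pm N$.

The algebra $\End(\overline X)$ is $\Z$-graded. It is local, since an indecomposable finite-dimensional graded module stays indecomposable when its grading is forgotten \cite[Section 3]{GG}. Its homogeneous elements of nonzero degree are nilpotent, so they lie in its radical. The component of degree zero of $\bar v\bar u$ is $vu=1$. Hence $\bar v\bar u$ is invertible. So $\overline X$ is a summand of $(M,T)$, and therefore is isomorphic to it.
\end{proof}

\begin{lemma}\label{vanish}
Let $E$ be finite and $\mu\in\fn^*$. Suppose that $y_0,\dots,y_k\in\fn$ satisfy $\mu(y_ia)=\mu(ay_{i+1})$ for all $a\in\fp$ and $0\le i<k$. Then $\mu(y_0)=0$.
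\end{lemma}

\begin{proof}
The hypothesis survives a finite extension of $E$, so we may choose $t\in E^\times$ of order greater than $k$. Let $\varepsilon$ be a nontrivial additive character of $E$. The function
\[
\Phi(y):=\sum_{g\in\fp^\times}\varepsilon(\mu(gyg^{-1}))
\]
on $\fn$ is invariant under conjugation by $\fp^\times$. So $\Phi(ty)=\Phi(y)$ by Proposition \ref{conic}. By linear independence of the additive characters of $\fn$, there is a single $g\in\fp^\times$ with $\mu(gyg^{-1})=t\mu(y)$ for all $y\in\fn$.

Thus $\mu(g^hy)=t^h\mu(yg^h)$ for all $h\ge0$ and $y\in\fn$. The hypothesis gives $\mu(y_ig^h)=t^h\mu(y_{i+1}g^h)$. So for every polynomial $P\in E[Z]$,
\[
\mu(y_0P(g))=\mu(y_iP(t^ig))\qquad(0\le i\le k).
\]
Let $P_0$ be the characteristic polynomial of $g$, and put $P_i(Z):=P_0(t^{-i}Z)$. The linear form $P\mapsto\mu(y_0P(g))$ vanishes on each of the ideals $(P_0),\dots,(P_k)$. A common root $\alpha$ of these polynomials would be nonzero, and would give $k+1$ distinct roots $t^{-i}\alpha$ of $P_0$, which has degree $k$. So the sum of the ideals contains $1$, and $\mu(y_0)=0$.
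\end{proof}

\begin{proof}[Proof of Theorem \ref{flags} (i)]
Take $W=\F_q^k$, and let $W_i^j$ be the member of $F^j$ of dimension $\min\{ir,k\}$. Since $k\le mr$, we have $W_m^j=W$. An element of $J_j^r$ maps each $W_i^j$ into $W_{i-1}^j$. Hence
\begin{equation}\label{eq:orth}
J^r\subset\fn\qquad\text{and}\qquad\tr(J_j^r\,\fp)=0\quad\text{for all }j.
\end{equation}

Choose a matrix $\Lambda$ with $\lam(x)=\tr(\Lambda x)$ on $J$, and put $\mu(y):=\tr(\Lambda y)$ for $y\in\fn$. The orthogonal complement of $B_j$ for the trace form is $J_j$, so that of $B$ is $J_1+\dots+J_d$. Therefore $x\Rightarrow x'$ means that $\Lambda x-x'\Lambda\in J_1+\dots+J_d$.

Suppose that $x_h\Rightarrow x_h'$ for $1\le h\le r$, and put $y=x_1\cdots x_r$ and $y'=x_1'\cdots x_r'$. All these factors lie in every $J_j$, so
\[
\Lambda y-y'\Lambda=\sum_{h=1}^r x_1'\cdots x_{h-1}'(\Lambda x_h-x_h'\Lambda)x_{h+1}\cdots x_r\ \in\ J_1^r+\dots+J_d^r .
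\]
By \eqref{eq:orth} we get $y,y'\in\fn$ and $\mu(ya)=\mu(ay')$ for all $a\in\fp$.

Now let $x_1,\dots,x_r\in\ft$. Choose a $\Rightarrow$-path of length $k$ starting at each $x_h$, and multiply these paths termwise. The resulting sequence $y_0,\dots,y_k$ satisfies the hypothesis of Lemma \ref{vanish}. So $\lam(x_1\cdots x_r)=\mu(y_0)=0$, and Lemma \ref{strong} completes the proof.
\end{proof}

We return to $U_n(q)$, and abbreviate $\fv=\fv_D$ and $\fr=\fr_D$. The next lemma identifies the reduction of Theorem \ref{le} with the first step of the iteration; compare \cite[Lemma 3.1]{Ma3}.

\begin{lemma}\label{transfer}
The set $\cE$ is contained in $\cO$ and meets every coadjoint orbit in $\cO$. If $\lam\in\cE$ and $\mu:=\lam|_\fr\in\fr^*$, then
\[
\fl_\lam=\fv+\fl_\mu,\qquad \fs_\lam=\fv+\fs_\mu ,
\]
and $V_D\le L_\lam\le S_\lam\le V_DR_D$. For $r\ge2$, we have $A_\lam^r=0$ if and only if $A_\mu^r=0$.
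\end{lemma}

\begin{proof}
For $a<b$ we have $f(xe_{ab})=\phi(i,b)x_{ia}$ if $(i,b)\in D$ for some $i<a$, and $f(xe_{ab})=0$ otherwise. So for the functional $f$ we get $\fl_1=\fv$, and in particular $\fv$ is a right ideal of $\fu$. The space $\fs_1$ is defined by those of the equations $x_{ia}=0$ for which $e_{ab}\in\fv$, that is, for which there is no $(a,c)\in D$ with $c>b$. Hence $\fs_1=\fv+\fr$. As $\fv$ is an ideal of this algebra, $1+\fs_1=V_DR_D$.

The functionals $x\mapsto f(xz)$, $z\in\fu$, form the annihilator of $\fv$. So $\cE$ consists of the functionals $x\mapsto f(xh)$ with $h\in U$. Since $f(gxh)=f(gxg^{-1}\cdot gh)$, the first assertion follows. Since $\fu h=\fu$ and $\fv h=\fv$, every $\lam\in\cE$ also has $\fl_1=\fv$ and $\fs_1=\fv+\fr$.

For such a $\lam$ and any subspace $X\subset\fr$, we therefore have
\[
\lp(\fv+X)=\fv+\{x\in\fr:\mu(xX)=0\}.
\]
By induction, the spaces $\fl_{i+1}$ and $\fs_{i+1}$ of $\lam$ are obtained by adding $\fv$ to the spaces $\fl_i$ and $\fs_i$ of $\mu$. This gives the two formulas and the inclusions. Finally $\fv\subset\fl_\lam$, so $\lam(\fs_\lam^r)=\mu(\fs_\mu^r)$ for $r\ge2$. Now use Lemma \ref{basic} (iii).
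\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)--(iii)]
If $\lam\in\cO$, then $\Xi_\lam\subset\cO$. By Lemma \ref{transfer} and Theorem \ref{marberg} (i), $\cO$ is thus the disjoint union of the $\Xi_\lam$ with $\lam\in\cE_0$. Comparing \eqref{eq:super} with the formula for $\xi_\lam$ gives (i). These $\xi_\lam$ have no common constituents, so Theorem \ref{marberg} (ii) gives (ii).

For (iii) put $r:=c(D)+1\ge2$. Then $|D|\le4r$ or $\ell(D)\le2r$. The algebra $\fr$ is a pattern algebra with $\fr^{\ell(D)}=0$, and it has the form $J_1\cap J_2$ with $k=|D|$. So in both cases Theorem \ref{flags} gives $A_\mu^r=0$ for all $\mu\in\fr^*$. By Lemma \ref{transfer}, $A_\lam^r=0$ for all $\lam\in\cE$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{decomp}]
For $r\ge2$, either of the conditions $|D|\le4r$ and $\ell(D)\le2r$ gives $c(D)<r$. So $A_\lam^r=0$ for all $\lam\in\cE$.

(i) Take $r=2$. Then $\fs_\lam\subset\lp\fs_\lam=\fl_\lam$, so $S_\lam=L_\lam$. By Theorem \ref{marberg} (ii), $\xi_\lam$ is irreducible.

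(ii) Take $r=p$. Every orbit $\Omega\subset\cO$ meets $\cE$, so $\psi_\Omega$ is irreducible by Theorem \ref{marberg} (iii). Distinct orbits give distinct functions. For $x\in\fu$ we have $\Exp\,x=1+xh$ with $h\in U$, and right multiplication by $h$ permutes $\cO$. Hence \eqref{eq:super} gives
\[
\xi_{D,\phi}(\Exp\,x)=\frac1{|U:V_DR_D|}\sum_{\mu\in\cO}\varphi(\mu(x)).
\]
Splitting the sum into orbits gives the formula.

(iii) In $1+A_\lam$ we have $(1+x)^r=1+x^r=1$. By Brauer's theorem, $\Q(\zeta_r)$ is a splitting field for this group. Now inflate and induce, using Theorem \ref{main} (ii).
\end{proof}

\section{Applications}
\label{sec:app}

We now show that the bounds are attained, and deduce the exact range of the orbit formula for intersections of Sylow subgroups. Large fields of values are detected by the following lemma. The Galois argument at the end of its proof is taken from \cite[Section 2.5]{Ma3}.

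\begin{lemma}\label{galois}
Let $G=1+J$ be an algebra group, let $r>1$ be a power of $p$, and suppose that $A_\lam^{r+1}=0$. Let $x\in\fs_\lam$ satisfy $\lam(x^r)\ne0$ and $\lam(xy)=\lam(yx)$ for all $y\in\fs_\lam$. Then some irreducible constituent of $\xi_\lam$ takes a value outside $\Q(\zeta_r)$.
\end{lemma}

\begin{proof}
Taking $r$-th powers permutes $\F_q$, so after scaling $x$ we may assume $\varphi(\lam(x^r))\ne1$. We work in $S:=1+A_\lam$ with its central subgroup $Z:=1+\fl_\lam/\fk_\lam$. Note that $\lam$ is injective on $\fl_\lam/\fk_\lam$. Put $g:=1+x$. Since $\lam(x^r\fs_\lam)=0$, we have $g^r=1+x^r\in Z$.

Suppose that $hgh^{-1}=g(1+z)$ with $h\in S$ and $1+z\in Z$. As $z$ annihilates $A_\lam$ on both sides, this says $hx-xh=z$. So $\lam(z)=0$, and $z=0$. Hence the translates by $Z$ of the conjugacy class of $g$ are distinct. It follows that some class function on $S$ takes the value $1$ at $g$ and transforms under $Z$ by $\tau_\lam$. Such a function is a linear combination of members of $\Irr(S,\tau_\lam)$, so one of them, say $\chi$, has $\chi(g)\ne0$. Then
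\[
\chi(g^{1+r})=\varphi(\lam(x^r))\chi(g)\ne\chi(g).
\]

Let $\sigma$ be the Galois automorphism which raises all $p$-power roots of unity to the power $1+r$. It fixes $\zeta_r$ and $\tau_\lam$, and we have shown that $\chi^\sigma\ne\chi$. Inflate $\chi$ to $S_\lam$. By Theorem \ref{marberg} (ii), $\chi^G$ is irreducible and $(\chi^G)^\sigma=(\chi^\sigma)^G\ne\chi^G$.
\end{proof}

The first example follows the idea of the constructions in \cite[Section 4]{Le} and \cite[Section 3]{Ma3}. It uses a different poset, in order to attain both bounds at once.

\begin{example}\label{crown}
Let $r\ge2$. Take four chains $X_1,X_2,Y_1,Y_2$ with $r$ elements each, and one more point $z$. Let $P$ be the intersection of the two total orders
\[
X_1<z<X_2<Y_1<Y_2\qquad\text{and}\qquad X_2<X_1<Y_2<z<Y_1 .
\]
In $P$ we have $X_i<Y_j$ for all $i,j$, and $X_1<z<Y_1$, and there are no other relations between the five parts. The maximal chains are $C_{11}:=X_1\cup\{z\}\cup Y_1$ and $C_{ij}:=X_i\cup Y_j$ for $(i,j)\ne(1,1)$. Each of them contains every point of $P$ lying between two of its points. The poset has $4r+1$ points, and its longest chain has $2r+1$.

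Let $J$ be the pattern algebra of $P$, and let $x\in J$ be the sum of the $e_{uv}$ over all covering pairs $u<v$. For $y\in J$ let $\mu_{ij}(y)$ be the sum of the entries $y_{uv}$ over all pairs $u<v$ which are $r$ steps apart in $C_{ij}$. Put
\[
\mu:=\mu_{11}-\mu_{12}-\mu_{21}+\mu_{22}.
\]
Then $\mu_{ij}(x^r)=|C_{ij}|-r$, so $\mu(x^r)=1$.

Let $u<v$ in $P$. Both $\mu_{ij}(xe_{uv})$ and $\mu_{ij}(e_{uv}x)$ vanish unless $u$ and $v$ lie in $C_{ij}$ and are $r-1$ steps apart. In that case both equal $1$, except that the first is $0$ if $u$ is the bottom of $C_{ij}$, and the second is $0$ if $v$ is its top. Hence
\[
\mu_{ij}(xy-yx)=y_{\min Y_j,\max Y_j}-y_{\min X_i,\max X_i}\qquad\text{for all }y\in J.
\]
These terms cancel in the alternating sum, so $\mu(xy)=\mu(yx)$ for all $y\in J$. In other words $x\to x$, and so $x\in\fs_\mu$. Thus $A_\mu^r\ne0$, while $A_\mu^{r+1}=0$ by Theorem \ref{flags}. This shows that part (ii) of that theorem is sharp, and so is part (i) for $d=2$.
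\end{example}

\begin{proof}[Proof of Theorem \ref{main} (iv)]
Let $k=4r+1$ and $n=2k$. For $u\in P$ let $a(u)$ and $b(u)$ be its places in the two total orders of Example \ref{crown}. Put
\[
D:=\{(a(u),k+b(u)):u\in P\},
\]
with any labelling $\phi$. Then $\fr_D$ is the pattern algebra of $P$, so $\ell(D)=2r+1$. Also $\fv_D\cap\fr_D=0$, so the functional $\mu$ of the example is the restriction of some $\lam\in\cE$.

By Lemma \ref{transfer}, $A_\lam$ has class exactly $r$, and $x\in\fs_\lam=\fv_D+\fs_\mu$. The equality $\lam(xy)=\lam(yx)$ holds for $y\in\fs_\mu$. For $y\in\fv_D\subset\fl_\lam$ both sides vanish. If $r$ is a power of $p$, Lemma \ref{galois} therefore gives the required constituent.
\end{proof}

The second example consists of standard regular representations of the extended Dynkin quivers $\widetilde E_6$ and $\widetilde D_4$.

\begin{example}\label{tubes}
Let $d\in\{3,4\}$, $m=m(d)$ and $k=mr+1$. Take a basis $v_0,\dots,v_{mr}$ of $\F_q^k$, and put $Nv_i:=v_{i+1}$, with $Nv_{mr}:=0$. For $a\in\Z/m\Z$ let $W_a$ be the span of the $v_i$ with $i\equiv a$. If $d=3$, consider the three partial flags $(1+N)W_a\subset W_a\oplus W_{a+1}$. If $d=4$, consider the four subspaces $W_a$ and $(1+N)W_a$, each as a partial flag.

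A matrix which preserves these flags preserves every $W_a$ and the graph of $N|_{W_a}$. So it commutes with $N$, and it is a polynomial in $x:=N^m$. Conversely $x$ preserves the flags, so they can be refined to complete flags preserved by $x$. For these,
\[J_1\cap\dots\cap J_d=x\,\F_q[x],\qquad x^r\ne0=x^{r+1}.
\]
This algebra is commutative, so it equals $\fs_\lam$ for every $\lam$, and $A_\lam^r\ne0$ as soon as $\lam(x^r)\ne0$. If $r$ is a power of $p$, then $1+x$ has order $pr$, so some linear character takes a value outside $\Q(\zeta_r)$. Repeating a flag gives the same example for every $d>4$.
\end{example}

\begin{corollary}\label{orbit}
The functions $\psi_\Omega$ are exactly the irreducible characters of $G$ in each of the following cases.
\begin{itemize}
\item[(i)] $G=U_k(q)\cap{}^wU_k(q)$ for a permutation $w$, and $k\le4p$.
\item[(ii)] $G$ is an intersection of three Sylow $p$-subgroups of $\GL_k(q)$, and $k\le3p$.
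\item[(iii)] $G$ is an intersection of any number of Sylow $p$-subgroups of $\GL_k(q)$, and $k\le2p$.
\item[(iv)] $G=1+J$ is a pattern group, and $J$ has class at most $2p-1$.
\end{itemize}
For every $q$, each statement becomes false if its bound is raised by one.
\end{corollary}

\begin{proof}
By Theorem \ref{flags} with $r=p$ and Theorem \ref{marberg} (iii), the $\psi_\Omega$ are distinct irreducible characters. They exhaust $\Irr(G)$, since $\sum_\Omega\psi_\Omega(1)^2=|G|$.

For the last assertion take $r=p$. Example \ref{crown} and Lemma \ref{galois} give, in cases (i) and (iv), an irreducible character with a value outside $\Q(\zeta_p)$. Example \ref{tubes} does the same in cases (ii) and (iii). No $\psi_\Omega$ takes such a value, because coadjoint orbits have square size \cite[Lemma 4.4]{DI}.
\end{proof}

\begin{remark}
The basic set which gives the non-real characters of $U_{13}(2)$ in \cite[Section 4]{Le} has nine elements. By Corollary \ref{decomp} (iii) with $r=2$, no smaller basic set gives a non-real character of $U_n(2^a)$, whatever $n$ and $a$ are.

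An arbitrary pattern subgroup of $U_k(q)$ need not be an intersection of two Sylow subgroups. For such groups Corollary \ref{orbit} gives the orbit formula when $k\le2p$, and a counterexample when $k=4p+1$. We do not know whether the bound $4p$ holds for all of them. This does not affect Theorem \ref{main}, since every $R_D$ is an intersection of two Sylow subgroups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} C. A. M. Andr\'e, Basic characters of the unitriangular group (for arbitrary primes), \emph{Proc. Amer. Math. Soc.} 130 (2002), 1943--1954.

\bibitem{AN} C. A. M. Andr\'e and A. P. Nicol\'as, Supercharacters of the adjoint group of a finite radical ring, \emph{J. Group Theory} 11 (2008), 709--746.

\bibitem{De} V. Dergachev, Some properties of index of Lie algebras, preprint, 2000.

\bibitem{DI} P. Diaconis and I. M. Isaacs, Supercharacters and superclasses for algebra groups, \emph{Trans. Amer. Math. Soc.} 360 (2008), 2359--2392.

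\bibitem{DS} P. Dowbor and A. Skowro\'nski, On Galois coverings of tame algebras, \emph{Arch. Math.} 44 (1985), 522--529.

\bibitem{Ev} A. Evseev, Reduction for characters of finite algebra groups, \emph{J. Algebra} 325 (2011), 321--351.

\bibitem{GG} R. Gordon and E. L. Green, Graded Artin algebras, \emph{J. Algebra} 76 (1982), 111--137.

\bibitem{IK} I. M. Isaacs and D. Karagueuzian, Involutions and characters of upper triangular matrix groups, \emph{Math. Comp.} 74 (2005), 2027--2033.

\bibitem{IKM} O. Iyama, K. Kato and J. Miyachi, Derived categories of $N$-complexes, \emph{J. London Math. Soc.} 96 (2017), 687--716; arXiv:1309.6039.

\bibitem{Ke} B. Keller, On triangulated orbit categories, \emph{Doc. Math.} 10 (2005), 551--581.

\bibitem{KLM} D. Kussin, H. Lenzing and H. Meltzer, Triangle singularities, ADE-chains, and weighted projective lines, \emph{Adv. Math.} 237 (2013), 194--251; arXiv:1203.5505.

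\bibitem{Le} T. Le, Supercharacters and pattern subgroups in the upper triangular groups, arXiv:1008.2269.

\bibitem{Lu} M. Lu, Singularity categories of representations of algebras over local rings, \emph{Colloq. Math.} 161 (2020), 1--33; arXiv:1702.01367.

\bibitem{Ma1} E. Marberg, Iterative character constructions for algebra groups, \emph{Adv. Math.} 228 (2011), 2743--2765; arXiv:1012.2191.

\bibitem{Ma2} E. Marberg, Combinatorial methods of character enumeration for the unitriangular group, \emph{J. Algebra} 345 (2011), 295--323; arXiv:1012.2341.

\bibitem{Ma3} E. Marberg, Exotic characters of unitriangular matrix groups, \emph{J. Pure Appl. Algebra} 216 (2012), 239--254; arXiv:1012.2192.

\bibitem{Ri} J. Rickard, Derived equivalences as derived functors, \emph{J. London Math. Soc.} 43 (1991), 37--48.

\bibitem{RS} C. M. Ringel and M. Schmidmeier, Invariant subspaces of nilpotent linear operators, I, \emph{J. Reine Angew. Math.} 614 (2008), 1--52.

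\bibitem{RZ} C. M. Ringel and P. Zhang, Representations of quivers over the algebra of dual numbers, \emph{J. Algebra} 475 (2017), 327--360.

\bibitem{Sa} J. Sangroniz, Characters of algebra groups and unitriangular groups, in \emph{Finite Groups 2003}, de Gruyter, Berlin, 2004, 335--349.

\end{thebibliography}

\end{document}
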